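# Global boundedness for the advective Lotka–Volterra competition system in every dimension, without smallness conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Gai and Yan proved global boundedness for a Lotka–Volterra competition system with advection in one dimension, and for its parabolic–elliptic version under a smallness condition on the advection. They conjectured that these restrictions are unnecessary. We prove the conjecture: any positive intraspecific competition gives global bounded classical solutions, in every dimension, for every advection rate and every sensitivity. After time 1 the bound is independent of the initial data. The same estimate gives boundedness in all dimensions for the triangular Shigesada–Kawasaki–Teramoto system without self-diffusion, and for prey-taxis and chemotaxis–consumption systems with arbitrarily weak logistic damping.

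## 1. Introduction

Throughout, $\Omega\subset\mathbb R^N$, $N\ge1$, is a bounded domain with smooth boundary. Wang, Gai and Yan [12] studied

$$
\begin{cases}
u_t=\nabla\cdot(D_1\nabla u+\chi u\phi(v)\nabla v)+(a_1-b_1u-c_1v)u,\\
\tau v_t=D_2\Delta v+(a_2-b_2u-c_2v)v,\\
\partial_\nu u=\partial_\nu v=0\quad\text{on }\partial\Omega .
\end{cases}\tag{1}
$$

They proved global existence and boundedness for $N=1$ (Theorem 2.5). For $N\ge2$ they required that $\tau=0$, that $\phi'\le0$, and that $b_1D_2/(b_2\chi)$ be large (Theorem 2.7). In their Section 6 they surmised that these assumptions are unnecessary. They left open whether the term $-b_1u^2$ prevents blow-up when $\chi$ is large.

### Best previous results

To my knowledge, the best results for (1) and its close relatives are the following.

- **The case $\tau=0$.** For $\phi\equiv1$, Zhang [15] proved boundedness when $\chi<0$, and when $\chi>0$ and $b_1>\frac{a_2b_2\chi(N-2)}{c_2D_2N}$.
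- **The case $\tau>0$.** Wang, Yang and Yu [13] treat $N\ge2$ with stronger diffusion or damping, or a weaker sensitivity. Their conditions exclude (1) itself. Planar results for related models appear in [5, 9].
- **Chemotaxis–consumption with a logistic source** ($\chi\phi$ a negative constant, $c_1=a_2=c_2=0$). Lankeit and Wang [7] obtained bounded classical solutions in all dimensions for large $b_1$, and weak solutions for every $b_1>0$.
- **Chemotaxis–consumption without a source.** Shi, Wang and Yang [11], building on [10], recently proved global classical solvability of $u_t=\Delta u-\nabla\cdot(u\nabla v)$, $v_t=\Delta v-uv$ in every dimension, with bounds on finite time intervals. Their proof uses an entropy cancellation that depends on the attractive sign of the drift. The model in [12] has the repulsive sign and a general $\phi$.
- **The triangular Shigesada–Kawasaki–Teramoto (SKT) system without self-diffusion.** Global solutions are known for $N=2$ (Lou, Ni and Wu [9]) and for $N\le4$ (Bouton, Desvillettes and Dietert [2]).

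### New results

**Theorem 1.** *Let $D_1,D_2,b_1,b_2,c_2>0$, $a_2\ge0$, $a_1,c_1,\chi\in\mathbb R$ and $\phi\in C^3([0,\infty))$.*

1. *Let $\tau>0$. For all nonnegative $u_0,v_0\in W^{1,p}(\Omega)$, $p>N$, system (1) has a unique global classical solution in $C([0,\infty);W^{1,p}(\Omega)^2)$. It is nonnegative and bounded.*
2. *Let $\tau=0$. For every nonnegative $u_0\in C(\bar\Omega)$, system (1) has a unique global classical solution in which $v(\cdot,t)$ is the maximal nonnegative solution of the second equation. It is nonnegative and bounded.*
3. *Let $\tau\ge0$. There is a constant $C^*$, independent of the initial data and of $T$, such that every nonnegative classical solution on $(0,T)$ satisfies $u+v\le C^*$ for $1\le t<T$.*

A selection rule is needed in part 2 because $v\equiv0$ always solves the elliptic equation. The maximal solution is the positive one whenever a positive one exists.

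The condition $b_1>0$ cannot be dropped. If $b_1=0<a_1$, constant data with $u_0>a_2/b_2$ and $|c_1|v_0<a_1$ give an exponentially growing solution. We make no claim about global existence for $b_1=0$, so our results do not contain those of [11].

Theorem 1 follows from an a priori estimate that requires no structure of the drift. Consider

$$
u_t=\nabla\cdot(A\nabla u+u\beta)+f,\qquad \tau v_t=\Delta v+g\qquad\text{in }\Omega\times(0,T),\tag{2}
$$

with $\partial_\nu v=0$ and zero flux for $u$. The matrix $A$, the vector $\beta$ and the scalars $f,g$ are measurable functions of $(x,t)$, bounded on compact time intervals. We assume $u\in C^1$ and $v\in C^{2,0}$ on $\bar\Omega\times(0,T)$, and $v\in C^{2,1}$ if $\tau>0$. The first equation means that, for every $t$,

$$
\int_\Omega u_t\zeta+\int_\Omega(A\nabla u+u\beta)\cdot\nabla\zeta=\int_\Omega f\zeta\qquad\text{for all }\zeta\in H^1(\Omega).
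$$

**Theorem 2.** *Let $\tau\ge0$ and $L,\Lambda\ge2$. Let $u,v\ge0$ solve (2), and assume:*

- **(H1)** *$A\xi\cdot\xi\ge L^{-1}|\xi|^2$ and $|A\xi|\le L|\xi|$ for all $\xi$; $\ v\le L$; and $-L(1+u)\le g\le L$.*
- **(H2)** *$|\beta|\le\Lambda|\nabla v|$ and $f\le\Lambda-\Lambda^{-1}u^2$.*
- **(H3)** *If $\tau=0$, then also $g\le L-L^{-1}uv$ and $f\ge-\Lambda u(1+u)$.*

*Then there are $C=C(\Omega,\tau,L)$ and $m=m(N)\geq 1$ such that*

$$
u(x,t)\le \exp\big(\exp(C\Lambda^m)\big)\,\max\{1,1/t\}\qquad\text{on }\bar\Omega\times(0,T).
$$

The explicit dependence on $\Lambda$ allows slightly subquadratic damping. Put $\ell(s)=\log\log(e^e+s)$.

**Theorem 3.** *Part 1 of Theorem 1 remains true after any or all of the following changes:*

- *$D_1$ is replaced by $d(v)$, where $d\in C^3([0,\infty))$ is positive;*
- *$b_1u^2$ is replaced by $b_1u^2/\ell(u)^\alpha$, where $0\le\alpha<1/m(N)$;*
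- *$a_2=c_2=0$.*

The choice $d(v)=D_1+\rho_{12}v$, $\chi\phi\equiv\rho_{12}>0$ gives the triangular SKT equation

$$u_t=\Delta[(D_1+\rho_{12}v)u]+(a_1-b_1u-c_1v)u.$$

Thus Theorem 3 removes the restriction $N\le4$ from [2] and gives bounds uniform in time. It also removes the largeness condition on the damping from [7]. Taking $c_1<0$ and $\chi\phi<0$, it covers prey-taxis with any positive predator self-limitation.

### Method

The scaling $(u,v)\mapsto(r^2u,v)(rx,r^2t)$ preserves both $\chi$ and $b_1$, so the problem is critical. We first show that the damping bounds $u$ in $L^2$ and $\nabla v$ in $L^4$ at every scale. A De Giorgi iteration then bounds $u$ at a point as soon as $\nabla v$ is small in $L^2$ at one scale. Finally, since $v$ is a bounded subsolution, such a scale occurs within a controlled number of steps. For $\tau=0$, this last step also uses Moser's logarithmic test function.

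An $\varepsilon$-regularity criterion, a heat-kernel representation of the signal, and a splitting of the signal into a regular part and a potential also appear in [10, 11]. The new ingredients here are:

- the entropy-free estimates of Lemmas 1–3, with a splitting adapted to each truncation level;
- a regularity criterion involving only $\nabla v$ (Lemma 5);
- the quantitative selection of a scale, including the elliptic case.

## 2. Notation and standard tools

Sections 2–6 prove Theorem 2. In them, $C\geq1$ denotes constants depending only on $\Omega,\tau,L$. The letter **$P$ denotes constants of the form $C\Lambda^m$, with $m$ depending only on $N$**. Both may change from line to line.

Let $G(s,x,y)$ be the kernel of the Neumann heat semigroup $e^{s\Delta}$ on $\Omega$. There is $C_G=C_G(\Omega)\ge1$ such that, for $0<s\le1$ and $x,y\in\bar\Omega$,

$$
C_G^{-1}s^{-N/2}e^{-C_G|x-y|^2/s}\le G(s,x,y)\le C_Gs^{-N/2}e^{-|x-y|^2/(C_Gs)};\tag{3}
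$$

see [3, 4]. Put $K=2C_G^2$. Fix $c_0\in(0,1/8]$ with $2Kc_0^2\le1$, and with $4c_0^2\le\tau$ if $\tau>0$.

**Rescaling.** Fix $(x_0,t_0)\in\bar\Omega\times(0,T)$ and set

$$r_0=c_0\Lambda^{-1}\min\{1,\sqrt{t_0}\}.$$

For $0<r\le r_0$ let $\Omega^r=(\Omega-x_0)/r$ and

$$
(u_r,v_r,A_r,\beta_r,f_r,g_r)(x,t)=(r^2u,\ v,\ A,\ r\beta,\ r^4f,\ r^2g)(x_0+rx,\ t_0+r^2t).
$$

These functions solve (2) on $\Omega^r\times[-16,0]$. They satisfy (H1), the bound $|\beta_r|\le\Lambda|\nabla v_r|$, and (H3) if $\tau=0$. Since $r^4\Lambda\le1/(2\Lambda)$, we also have

$$
f_r\le-\frac{u_r^2}{2\Lambda}\qquad\text{wherever }u_r\ge1.\tag{4}
$$

For $\rho\le4$ write $U_\rho=\Omega^r\cap B_\rho(0)$ and $Q_\rho=U_\rho\times(-\rho^2,0]$.

The following standard inequalities hold on $\Omega^r$, with constants independent of $x_0$ and $r\le1$.

**(F1)** For $z\in H^1(\Omega^r)$,
$$\int|z|^{2+4/N}\le C\Big(\int|\nabla z|^2+z^2\Big)\Big(\int z^2\Big)^{2/N}.$$
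This is the Gagliardo–Nirenberg inequality on $\Omega$, rescaled.

**(F2)** For $w\in H^2(\Omega^r)\cap L^\infty(\Omega^r)$ with $\partial_\nu w=0$,
$$\int|\nabla w|^4\le C\|w\|_\infty^2\int|\Delta w|^2.$$
This inequality is scale invariant. On $\Omega$ it follows from $\int|\nabla w|^4=-\int w\,\nabla\cdot(|\nabla w|^2\nabla w)$ and $\|D^2w\|_2\le C\|\Delta w\|_2$.

**(F3)** Let $0<\delta\le1$, $x\in\overline{\Omega^r}$ and $Q=(\Omega^r\cap B_\delta(x))\times(t-\delta^2,t]$. Suppose that $\partial_\nu z=0$ on $\partial\Omega^r$ and that $z,D^2z,\tau z_t\in L^q$ for all $q<\infty$. Then
$$|\nabla z(x,t)|\le C\Big(\delta^{-1}\sup_Q|z|+\delta\sup_Q|\tau z_t-\Delta z|\Big).$$
This follows by scaling from the local interior and boundary $L^q$ estimates with $q>N+2$; see [6, 8]. For $\tau=0$ it is the elliptic estimate on the time slice $t$.

## 3. Estimates valid at every scale

In Sections 3 and 4 we fix $r\le r_0$ and drop the index $r$ unless two scales are compared. For $k\ge1$ define

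$$
\mu(k,\rho)=|Q_\rho\cap\{u>k\}|,\qquad Y(k,\rho)=\iint_{Q_\rho\cap\{u>k\}}u^2,
$$

$$
E(k,\rho)=\sup_{-\rho^2<t\le0}\int_{U_\rho}(\sqrt u-\sqrt k)_+^2+\iint_{Q_\rho\cap\{u>k\}}\Big(u^{-3/2}|\nabla u|^2+u(u-k)\Big).
$$

Clearly $\mu\le Y$. Since $u-k\ge(1-k/l)u$ where $u>l$, we also have

$$
Y(l,\rho)\le\frac{l}{l-k}E(k,\rho)\qquad\text{for }l>k.\tag{5}
$$

**Lemma 1.** *Let $k\ge1$, $0<\rho<R\le4$ and $\delta=R-\rho$. Then*

$$
E(k,\rho)\le P\iint_{Q_R\cap\{u>k\}}\Big(\sqrt{ku}\,|\nabla v|^2+\delta^{-2}k^{-1/2}u^{3/2}\Big).
$$

*Proof.* Let $\Psi(s)=(\sqrt s-\sqrt k)_+^2$ and $\psi(s)=\Psi'(s)=(1-\sqrt{k/s})_+$. Then $0\le\psi\le1$, and $\psi'(s)=\frac12\sqrt k\,s^{-3/2}$ for $s>k$.

Choose a smooth cutoff $0\le\eta\le1$ that equals $1$ on $Q_\rho$, vanishes if $|x|\ge R$ or $t\le-R^2$, and satisfies $|\nabla\eta|^2+|\eta_t|\le C\delta^{-2}$. Test the first equation with $\psi(u)\eta^2$. With all integrals taken over $\{u>k\}$,

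$$
\begin{aligned}
\frac d{dt}\int\Psi\eta^2+\frac1L\int\psi'\eta^2|\nabla u|^2-\int f\psi\eta^2
\le\int\Big(&2\Psi\eta|\eta_t|+2L\eta|\nabla u||\nabla\eta|\\
&+u\psi'\eta^2|\beta||\nabla u|+2u\eta|\beta||\nabla\eta|\Big).
\end{aligned}
$$

On $\{u>k\}$ we have $\Psi\le u\le k^{-1/2}u^{3/2}$. Young's inequality gives

$$
\begin{aligned}
2L\eta|\nabla u||\nabla\eta|&\le\tfrac1{4L}\psi'\eta^2|\nabla u|^2+8L^3k^{-1/2}u^{3/2}|\nabla\eta|^2,\\
u\psi'\eta^2|\beta||\nabla u|&\le\tfrac1{4L}\psi'\eta^2|\nabla u|^2+\tfrac L2\sqrt{ku}\,|\beta|^2\eta^2,\\
2u\eta|\beta||\nabla\eta|&\le\sqrt{ku}\,|\beta|^2\eta^2+k^{-1/2}u^{3/2}|\nabla\eta|^2.
\end{aligned}
$$

By (4) and $\psi(u)\ge\frac12(1-k/u)$, we have $-f\psi\ge u(u-k)/(4\Lambda)$ on this set. Absorb the two gradient terms, use $|\beta|\le\Lambda|\nabla v|$ and $k\ge1$, and integrate in time. ∎

**Lemma 2.** *Let $1\le k\le2$, $0<\rho<R\le4$ and $\delta=R-\rho\le1$. For every measurable $S\subset Q_\rho$,*

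$$
\iint_S|\nabla v|^4\le C\delta^{-4}|S|+CY(k,R).\tag{6}
$$

*Moreover,*

$$
E(k,\rho)\le P\delta^{-2}\,Y(k,R)^{3/4}\,\mu(k,R)^{1/4}.\tag{7}
$$

*Proof.* Put $h=\max\{-g,0\}\,\mathbf 1_{Q_R\cap\{u>k\}}$. This function is bounded and nonnegative. By (H1),

$$
\iint h^2\le4L^2Y(k,R),\qquad g+h\le L\ \text{ everywhere},\qquad |g+h|\le3L\ \text{ on }Q_R.
$$

Let $w$ be the strong solution of

$$
\tau w_t-\Delta w+w=h\ \text{ in }\Omega^r\times(-R^2,0],\qquad\partial_\nu w=0,
$$

with $w(\cdot,-R^2)=0$ if $\tau>0$. Then $w\ge0$. The function $z=v+w$ satisfies $\tau z_t-\Delta z+z=g+h+v\le2L$. The maximum principle therefore gives

$$0\le w\le z\le2L.$$

On $Q_R$ we have $|\tau z_t-\Delta z|=|g+h-w|\le5L$. Hence $|\nabla z|\le C/\delta$ on $Q_\rho$, by (F3).

Testing the equation for $w$ with $-\Delta w$ gives $\iint|\Delta w|^2\le\iint h^2$. By (F2), $\iint|\nabla w|^4\le CY(k,R)$. Since $\nabla v=\nabla z-\nabla w$, this proves (6).

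For (7), let $\rho'=(\rho+R)/2$ and $S=Q_{\rho'}\cap\{u>k\}$. Write $Y=Y(k,R)$ and $\mu=\mu(k,R)$. Since $|S|\le\mu\le Y$, estimate (6) gives $\iint_S|\nabla v|^4\le C\delta^{-4}Y$. By Hölder's inequality,

$$
\iint_S\sqrt u\,|\nabla v|^2\le\mu^{1/4}Y^{1/4}(C\delta^{-4}Y)^{1/2},\qquad\iint_Su^{3/2}\le\mu^{1/4}Y^{3/4}.
$$

Now apply Lemma 1 with the radii $\rho$ and $\rho'$. ∎

The exponent of $Y$ in (7) is less than $1$. This is why the next estimate needs no smallness condition.

**Lemma 3.** *We have*

$$
\sup_{-4<t\le0}\int_{U_2}u+\iint_{Q_2}\big(u^2+|\nabla v|^4\big)\le P.
$$

*Proof.* Let $3\le\rho<R\le4$. By (5), (7) and Young's inequality,

$$
\begin{aligned}
Y(1,\rho)\le4|Q_4|+2E(1,\rho)&\le C+P(R-\rho)^{-2}Y(1,R)^{3/4}\\
&\le2^{-9}Y(1,R)+P(R-\rho)^{-8}.
\end{aligned}
$$

Iterating along $\rho_j=4-2^{-j}$ gives

$$Y(1,3)\le2^{-9J}Y(1,4)+P\sum_{j<J}2^{-9j}2^{8(j+1)}.$$

Since $Y(1,4)<\infty$, letting $J\to\infty$ yields $Y(1,3)\le P$. Now apply (6) and (7) with $k=1$, $\rho=2$, $R=3$, and use $u\le2(\sqrt u-1)_+^2+2$. ∎

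## 4. Two regularity criteria

**Lemma 4.** *There is $\varepsilon_1=1/P\le|B_1|$ such that $\mu(1,1)\le\varepsilon_1$ implies $u(0,0)\le2$.*

*Proof.* Let $1\le k<l\le2$, $0<\rho<R\le1$ and $\delta=R-\rho$. Let $\eta(x)$ be a cutoff equal to $1$ on $B_\rho$, supported in $B_R$, with $|\nabla\eta|\le C/\delta$. Put $y=\min\{(u-k)_+,1\}$. Then

$$
y\le4(\sqrt u-\sqrt k)_+,\qquad|\nabla y|^2\le Cu^{-3/2}|\nabla u|^2\,\mathbf 1_{\{u>k\}}.
$$

Apply (F1) to $\eta y$ and integrate over $(-R^2,0)$. Since $2+4/N\le6$, we get

$$
(l-k)^6\mu(l,\rho)\le C\delta^{-2}E(k,R)^{1+2/N}.\tag{8}
$$

Set $k_j=2-2^{-j}$, $\rho_j=\frac14(1+2^{-j})$, $\rho_j'=\frac12(\rho_j+\rho_{j+1})$ and $E_j=E(k_j,\rho_j)$. By (5) and (8),

$$
Y(k_{j+1},\rho_j')\le C2^jE_j,\qquad\mu(k_{j+1},\rho_j')\le C2^{8j}E_j^{1+2/N}.
$$

Insert these bounds into (7), at level $k_{j+1}$ and with the radii $\rho_{j+1}<\rho_j'$. This gives, for a constant $P_0$ of type $P$,

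$$
E_{j+1}\le P_0\,32^jE_j^{1+1/(2N)}.
$$

If $E_0\le P_0^{-2N}32^{-4N^2}$, induction yields $E_j\le32^{-2Nj}E_0\to0$. Then $u\le2$ on $Q_{1/4}$, and at $(0,0)$ by continuity.

Finally, (7) and Lemma 3 give $E_0\le P\mu(1,1)^{1/4}$. So the required bound on $E_0$ holds for a suitable $\varepsilon_1=1/P$. ∎

**Lemma 5.** *There is $\varepsilon_2=1/P$ such that $\iint_{Q_2}|\nabla v|^2\le\varepsilon_2$ implies $u(0,0)\le P$.*

*Proof.* By Hölder's inequality and Lemma 3,

$$
\gamma:=\iint_{Q_2}\sqrt u\,|\nabla v|^2\le\Big(\iint_{Q_2}u^2\Big)^{1/4}\Big(\iint_{Q_2}|\nabla v|^4\Big)^{1/4}\varepsilon_2^{1/2}\le P\varepsilon_2^{1/2}.
$$

On $\{u>k\}$ we have $k^{-1/2}u^{3/2}\le u^2/k$. So (5) and Lemma 1 give a constant $P_1$ of type $P$ such that

$$
Y(2k,\rho)\le P_1\sqrt k\,\gamma+\frac{P_1}k\,Y\Big(k,\rho+\frac1N\Big)\qquad\text{for }k\ge1,\quad1\le\rho\le2-\frac1N.
$$

Let $\lambda\ge2^NP_1$. Apply this inequality $N$ times, with $k=\lambda/2,\dots,\lambda/2^N$, and then use Lemma 3. We obtain

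$$
Y(\lambda,1)\le P\sqrt\lambda\,\gamma+P\lambda^{-N}.
$$

Now pass to the scale $r'=r/\sqrt\lambda$. Since $u_{r'}(x,t)=\lambda^{-1}u_r(x/\sqrt\lambda,t/\lambda)$,

$$
\mu_{r'}(1,1)=\lambda^{\frac{N+2}2}\mu_r(\lambda,\lambda^{-1/2})\le\lambda^{\frac{N-2}2}Y_r(\lambda,1)\le P\lambda^{\frac{N-1}2}\varepsilon_2^{1/2}+P\lambda^{-\frac{N+2}2}.
$$

First choose $\lambda$ of type $P$ so that the last term is at most $\varepsilon_1/2$. Then choose $\varepsilon_2=1/P$ so that the preceding term is at most $\varepsilon_1/2$. Lemma 4 at the scale $r'$ gives $u_r(0,0)\le2\lambda$. ∎

## 5. Proof of Theorem 2 for $\tau>0$

We return to the original variables. By (H1),

$$
\tau(v^2)_t-\Delta(v^2)=2vg-2|\nabla v|^2\le2L^2-2|\nabla v|^2.
$$

Apply Duhamel's formula on $[t_0-4r_0^2,t_0]$ and evaluate at $(x_0,t_0)$. Since $0\le v\le L$,

$$
\int_0^{4r_0^2}\!\!\int_\Omega G(s/\tau,x_0,y)\,|\nabla v(y,t_0-s)|^2\,dy\,ds\le C.\tag{9}
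$$

By Lemma 3 and the Cauchy–Schwarz inequality, we can fix $\theta=1/P<1$ such that, for every $r\le r_0$,

$$
\int_{-\theta}^0\int_{U_2}|\nabla v_r|^2\le\frac{\varepsilon_2}2.\tag{10}
$$

Put $r_j=(\theta/4)^{j/2}r_0$. The intervals $(\theta r_j^2,4r_j^2)$, $j\ge0$, are disjoint. For $s$ in the $j$-th interval and $|y-x_0|<2r_j$, the lower bound in (3) gives

$$G(s/\tau,x_0,y)\ge C^{-1}e^{-C/\theta}r_j^{-N}.$$

Changing variables in (9), we therefore find

$$
\sum_{j\ge0}\int_{-4}^{-\theta}\int_{U_2}|\nabla v_{r_j}|^2\le Ce^{C/\theta}.
$$

Hence some term with index $j\le2Ce^{C/\theta}/\varepsilon_2\le e^P$ is at most $\varepsilon_2/2$. By (10), Lemma 5 applies at the scale $r_j$. Thus

$$
u(x_0,t_0)\le Pr_j^{-2}=P(4/\theta)^jr_0^{-2}\le\exp(e^P)\max\{1,1/t_0\}.\qquad∎
$$

## 6. Proof of Theorem 2 for $\tau=0$

The equation for $v$ no longer connects different times, so (9) is unavailable. Instead we show that if Lemma 4 fails to apply at many scales, then $v$ is small.

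Call a scale $r\le r_0$ *occupied* if $\mu_r(1,1)>\varepsilon_1$. In this section put $\theta=\varepsilon_1/(2|B_1|)\le\frac12$.

**Lemma 6.** *There is $\kappa=e^{-P}$ such that, if $r$ is occupied, then*

$$
|\{x\in U_2:u_r(x,t)>\kappa\}|\ge\kappa/P\qquad\text{for every }t\in[-\theta,0].
$$

*Proof.* Drop the index $r$. By the choice of $\theta$, there is $t_1\in(-1,-\theta)$ with

$$|\{x\in U_1:u(x,t_1)>1\}|\ge\varepsilon_1/2.$$

For $0<\kappa<1$ put $W=\log(1+u/\kappa)$. Let $0\le\eta(x)\le1$ be a fixed cutoff equal to $1$ on $B_1$ and supported in $B_2$. Test the first equation with $\eta^2/(u+\kappa)$. By Young's inequality and (H3),

$$
\begin{aligned}
\frac d{dt}\int W\eta^2&=\int\Big(A\nabla W+\frac{u\beta}{u+\kappa}\Big)\cdot(\eta^2\nabla W-2\eta\nabla\eta)+\int\frac{f\eta^2}{u+\kappa}\\
&\ge-P\int_{U_2}\big(1+u+|\nabla v|^2\big),
\end{aligned}
$$

with $P$ independent of $\kappa$. Integrate from $t_1$ and use Lemma 3. For $t\in[-\theta,0]$ this gives

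$$
\int_{U_2}W(\cdot,t)\ge\frac{\varepsilon_1}2\log\frac1\kappa-P.
$$

Choose $\kappa$ of the form $e^{-P}$ so that the right side is at least $|B_2|+1$.

Let $S=\{x\in U_2:u(x,t)>\kappa\}$. On $U_2$ we have $W\le1+\sqrt{u/\kappa}\,\mathbf 1_S$. Using Lemma 3 again,

$$1\le\kappa^{-1/2}\int_S\sqrt u\le(P|S|/\kappa)^{1/2}.\qquad∎$$

**Lemma 7.** *Let $r_j=2^{-j}r_0$. If $r_0,\dots,r_J$ are all occupied, then*

$$
v\le\frac{e^P}{J+1}\qquad\text{on }\big(\Omega\cap B_{2r_J}(x_0)\big)\times[t_0-\theta r_J^2,t_0].
$$

*Proof.* Fix $t$ in this interval. Write $V=v(\cdot,t)$ and $u=u(\cdot,t)$. By (H3),

$$\sigma:=\Delta V+L\ge L^{-1}uV\ge0.$$

Therefore

$$
V_s:=e^{s\Delta}V+Ls=V+\int_0^se^{s'\Delta}\sigma\,ds'
$$

is nondecreasing in $s$, and $0\le V\le V_s\le2L$ for $s\le1$. For $r\le r_0$ put

$$
\omega(r)=V_{2Kr^2}(x_0)-V_{Kr^2}(x_0).
$$

The intervals $[Kr_j^2,2Kr_j^2]$ are disjoint and lie in $(0,1]$, so $\sum_j\omega(r_j)\le2L$.

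We can write $\omega(r)$ in two ways:

$$
\omega(r)=\int_{Kr^2}^{2Kr^2}(e^{s\Delta}\sigma)(x_0)\,ds=\big(e^{Kr^2\Delta}(V_{Kr^2}-V)\big)(x_0).
$$

Let $O_r=\Omega\cap B_{2r}(x_0)$. The lower bound in (3), applied to both expressions, gives

$$
r^{-N}\int_{O_r}\big(r^2uV+V_{Kr^2}-V\big)\le C\omega(r).\tag{11}
$$

For $x,x'\in O_r$ and $y\in\Omega$ we have $|x-y|^2\le2|x'-y|^2+32r^2$. Since $K=2C_G^2$, (3) gives $G(r^2,x',y)\le CG(Kr^2,x,y)$. Hence

$$
V(x')\le V_{r^2}(x')\le CV_{Kr^2}(x)\qquad\text{for }x,x'\in O_r.\tag{12}
$$

Take $r=r_j$ with $j\le J$. By Lemma 6, the set $\{x\in O_r:r^2u>\kappa\}$ has measure at least $\kappa r^N/P$. The integrand in (11) is nonnegative everywhere. On this set it is at least $\kappa V_{Kr^2}$, and hence at least $C^{-1}\kappa\sup_{O_r}V$ by (12). Thus

$$
\sup_{O_{r_J}}V\le\sup_{O_{r_j}}V\le P\kappa^{-2}\omega(r_j).
$$

Summing over $0\le j\le J$ proves the lemma. ∎

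*End of the proof of Theorem 2.* Suppose that $r_0,\dots,r_J$ are occupied, and put $r=\frac12\sqrt\theta\,r_J$. By Lemma 7, $v_r\le e^P/(J+1)$ on $U_3\times[-4,0]$.

Test $-\Delta v_r\le L$ with $v_r\eta^2$, where $\eta$ is a fixed cutoff equal to $1$ on $B_2$ and supported in $B_3$. This gives $\int_{U_2}|\nabla v_r|^2\le C\sup_{U_3}v_r$ at each time. Hence

$$
\iint_{Q_2}|\nabla v_r|^2\le\frac{e^P}{J+1}.
$$

Fix the least $J\geq0$ for which the right side is at most $\varepsilon_2$. Then $J\le e^P$, with a larger $P$. There are two cases.

- If $r_0,\dots,r_J$ are all occupied, Lemma 5 gives $u(x_0,t_0)\le Pr^{-2}$.
- Otherwise, Lemma 4 gives $u(x_0,t_0)\le2r_j^{-2}$ for some $j\le J$.

In both cases

$$
u(x_0,t_0)\le P4^Jr_0^{-2}\le\exp(e^P)\max\{1,1/t_0\}.\qquad∎
$$

## 7. Proofs of Theorems 1 and 3

After the second equation is divided by $D_2$, the systems take the form (2), with $\tau/D_2$ in place of $\tau$. Here $A=d(v)I$ and $\beta=\chi\phi(v)\nabla v$, where $d\equiv D_1$ in Theorem 1. In this section constants may depend on all the coefficients.

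### Theorem 3 and part 1 of Theorem 1

The diffusion matrix is triangular with positive diagonal. Amann's theory [1, §§14–15] therefore gives a unique maximal classical solution, continuous in $W^{1,p}$ on $[0,T_{\max})$. If $T_{\max}<\infty$, its $W^{1,p}$ norm is unbounded.

The maximum principle gives $u\ge0$ and $0\le v\le\max\{\|v_0\|_\infty,a_2/c_2\}$, where $a_2/c_2$ is read as $0$ if $a_2=c_2=0$. So (H1) holds on $(0,T_{\max})$ with a fixed $L$.

Fix $t_1\in(0,T_{\max})$. For $t_1<T<T_{\max}$ let $M_T=\max_{\bar\Omega\times[0,T]}u$. On $(0,T)$ we have

$$f\le C'u-b_1\ell(M_T)^{-\alpha}u^2.$$

So (H2) holds with $\Lambda=C''\ell(M_T)^\alpha$. Theorem 2 gives

$$
M_T\le M_{t_1}+(1+1/t_1)\exp\big(\exp(C'''\ell(M_T)^{\alpha m})\big),
$$

with constants independent of $T$. Since $\alpha m<1$, the right side is $o(M_T)$ as $M_T\to\infty$. Hence $u$ is bounded on $[0,T_{\max})$.

Suppose that $T_{\max}<\infty$. Linear parabolic theory [6, 8] gives the following bounds, in turn, uniformly on $[t_1,T_{\max})$:

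1. By the $L^q$ estimates, $v$ and $\nabla v$ are bounded and Hölder continuous.
2. By the De Giorgi–Nash–Moser estimate, $u$ is Hölder continuous.
3. By the Schauder estimates, first $v$ and then $u$ are bounded in $C^2(\bar\Omega)$.

This contradicts the unboundedness of the $W^{1,p}$ norm. So $T_{\max}=\infty$. ∎

### Part 3 of Theorem 1

Comparison with a spatially constant supersolution gives

$$v\le\frac{a_2}{c_2}+\frac{\tau}{c_2t}.$$

So (H1) and (H2) hold on $(\frac12,T)$ with $L$ and $\Lambda$ independent of the solution. The same is true of (H3) when $\tau=0$, because

$$g\le\frac{a_2^2}{4c_2D_2}-\frac{b_2}{D_2}uv,\qquad f\ge-(|a_1|+|c_1|L+b_1u)u.$$

Apply Theorem 2 with $t=\frac12$ as the initial time. ∎

### Part 2 of Theorem 1

For $u\in C(\bar\Omega)$ let $\mathcal V[u]$ be the maximal nonnegative solution of

$$D_2\Delta v+(a_2-b_2u-c_2v)v=0,\qquad\partial_\nu v=0.$$

It is obtained by monotone iteration from a large constant. It is at most $(a_2+b_2\|u\|_\infty)/c_2$, and it dominates every bounded nonnegative subsolution.

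We claim that $\mathcal V:C(\bar\Omega)\to C^1(\bar\Omega)$ is Lipschitz on bounded sets. Let $u,\tilde u$ lie in a bounded set, and put $v=\mathcal V[u]$.

There is a constant $M$, uniform over the set, such that $|\Delta v|\le Mv$. Hence $e^{-M}e^\Delta v\le v\le e^Me^\Delta v$. By (3), $\max v\le H\min v$ with a uniform constant $H$.

Suppose that $v\not\equiv0$, and put

$$\epsilon=\frac{b_2\|u-\tilde u\|_\infty}{c_2\min v}.$$

If $\epsilon<1$, then $(1-\epsilon)v$ is a subsolution of the equation with $\tilde u$, since $b_2(u-\tilde u)+c_2\epsilon v\ge0$. So $\mathcal V[\tilde u]\ge(1-\epsilon)v$, and this also holds trivially if $\epsilon\ge1$. Therefore

$$
\mathcal V[u]-\mathcal V[\tilde u]\le\frac{Hb_2}{c_2}\|u-\tilde u\|_\infty.
$$

The same inequality is trivial if $v\equiv0$. Exchanging $u$ and $\tilde u$ and applying elliptic $W^{2,q}$ estimates proves the claim.

The semigroup estimates of [14, Lemma 1.3] imply $\|e^{t\Delta}\nabla\cdot F\|_\infty\le Ct^{-3/4}\|F\|_\infty$ for $t\le1$. Together with the claim, the contraction principle gives a unique solution $u\in C([0,T];C(\bar\Omega))$ of

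$$
u(t)=e^{tD_1\Delta}u_0+\int_0^te^{(t-s)D_1\Delta}\Big(\nabla\cdot(\chi u\phi(v)\nabla v)+(a_1-b_1u-c_1v)u\Big)ds,\qquad v=\mathcal V[u].
$$

The time $T>0$ depends only on a bound for $\|u_0\|_\infty$.

The function $u$ is a weak solution of a linear equation with bounded coefficients. It is therefore nonnegative, and Hölder continuous for $t>0$. Locally for $t>0$, $v$ is then bounded in some $C^{2+\vartheta}(\bar\Omega)$. By the claim, it is also Hölder continuous in time with values in $C^1(\bar\Omega)$. Interpolation shows that $D^2v$ is Hölder continuous in $(x,t)$, and Schauder theory shows that $u$ is classical.

Finally, $v\le a_2/c_2$, so (H1)–(H3) hold with fixed constants on the maximal interval of existence. Theorem 2 bounds $u$ uniformly away from $t=0$. Hence the solution is global and bounded. ∎
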